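\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\Homeo}{\operatorname{Homeo}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{The universal minimal space for groups of fibre-preserving homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a path-connected topological group, amenable or not. It is shown that the group $C(\R,L)\rtimes\Homeo_+(\R)$ is extremely amenable. The same method identifies the universal minimal space of the group of null-homotopic gauge transformations over a closed triangulable manifold, extended by the homeomorphisms of the base, for an arbitrary structure group. In particular, for every $n$ the torus $\T^n$ is the universal minimal space of its group of triangular homeomorphisms. For $n=1$ this is a theorem of Pestov. We also prove that the sphere $S^n$ is a retract of the universal minimal space of $\Homeo(S^n)$, $n\ge2$, and that the universal minimal space of the homeomorphism group of the Hilbert cube is contractible.
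\end{abstract}

\maketitle
\pagestyle{plain}

\section{Introduction}

Pestov \cite{P98} discovered that $\Homeo_+[0,1]$ is extremely amenable, and deduced that the universal minimal space $M(G)$ of $G=\Homeo_+(S^1)$ is the circle. He asked whether other manifolds behave in the same way. Uspenskij \cite{U00} showed, by means of the space of maximal chains, that they do not. For the Cantor set this space turned out to be $M(G)$ itself \cite{GW03}, and Glasner and Gutman \cite{GG} extended the computation to all h-homogeneous spaces.

For manifolds of dimension at least two, and for the Hilbert cube $Q$, the problem of describing $M(G)$ was posed in \cite{P07}. The results on it have been negative. The space $M(\Homeo(X))$ is not metrizable when $X=Q$ or $X$ is a closed manifold of dimension at least three \cite{GTZ}, nor when $X$ is a closed surface other than the sphere and the projective plane \cite{BCV}. The same was recently proved for pseudo-solenoids \cite{I26,BK26}.

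In the present work we obtain positive results in every dimension. Their main source is a fixed point theorem: a group of paths in an \emph{arbitrary} topological group becomes extremely amenable once changes of parameter are adjoined to it. It follows that Pestov's theorem holds for all tori, provided that the full homeomorphism group is replaced by its triangular subgroup. For spheres and for $Q$ we show that a homotopical form of Pestov's theorem survives for the full group. We do not obtain an explicit description of $M(\Homeo(X))$ for any of these spaces.

\subsection{Groups of fibre-preserving homeomorphisms}

Let $B$ be a compact space, $\Gamma$ a subgroup of $\Homeo(B)$, and $L$ a topological group with identity $e$. Denote by $C_0(B,L)$ the group of continuous maps $B\to L$ which are homotopic to a constant. The group $C_0(B,L)\rtimes\Gamma$ consists of the transformations
\[
(f,g):(x,\ell)\mapsto(f(x),g(x)\ell),\qquad f\in\Gamma,\ g\in C_0(B,L),
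\]
of $B\times L$. Thus
\begin{equation}\label{eq:product}
(f',g')(f,g)=(f'\circ f,\ (g'\circ f)g).
\end{equation}
All spaces of maps carry the compact-open topology. The pairs with $g$ constant form the subgroup $L\times\Gamma$. Here are some examples.
\begin{enumerate}
\item If $L$ is a connected Lie group, then $C_0(B,L)$ is the identity component of the gauge group of the trivial $L$-bundle over $B$.
\item If $L=\Homeo(Y)$ with $Y$ compact, we obtain a group of homeomorphisms of $B\times Y$ which permute the fibres $\{x\}\times Y$.
\item The \textbf{triangular group} $\Delta_n$ consists of the homeomorphisms of $\T^n=\R^n/\Z^n$ induced by the maps
\[
x\mapsto x+\bigl(\varphi_1(x_1),\varphi_2(x_1,x_2),\dots,\varphi_n(x_1,\dots,x_n)\bigr),
\]
where $\varphi_k$ is continuous and $\Z^k$-periodic, and $x_k+\varphi_k$ is strictly increasing in $x_k$. It arises from $\Homeo_+(\T)$ by iterating the construction.
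\end{enumerate}
We need a based version as well. Let $\Omega(L)$ be the group of null-homotopic loops $g:[0,1]\to L$ with $g(0)=g(1)=e$. The \textbf{path group} of $L$ is
\[
H(L)=\Omega(L)\rtimes\Homeo_+[0,1],
\]
with the product \eqref{eq:product}.

\subsection{The universal minimal space}

By a \textbf{$G$-space} we mean a non-empty compact Hausdorff space with a continuous action of the topological group $G$. It is \textbf{minimal} if all orbits are dense. The \textbf{universal minimal space} $M(G)$ is the minimal $G$-space which admits a continuous equivariant map into every $G$-space. It is unique, and each of its endomorphisms is an automorphism (\cite{E69}, see also \cite{U00}). The group is \textbf{extremely amenable} if $M(G)$ is a point, i.e. if every $G$-space has a fixed point.

\subsection{The main results}

\begin{mainthm}\label{thm:A}
For every topological group $L$ the path group $H(L)$ is extremely amenable. If $L$ is path-connected, then $C(\R,L)\rtimes\Homeo_+(\R)$ is extremely amenable.
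\end{mainthm}

The closest earlier results that we know impose a condition on $L$. Groups of continuous paths and loops in a compact Lie group are amenable \cite{MM92}, and the group of measurable maps $[0,1]\to L$ is extremely amenable exactly when $L$ is amenable \cite{PS17}. In Theorem \ref{thm:A} the group $L$ may be $SL_2(\R)$, or the identity component of the homeomorphism group of a closed manifold.

\begin{mainthm}\label{thm:B}
Let $B$ be a closed connected triangulable manifold of positive dimension, and let $\Gamma\le\Homeo(B)$ contain all homeomorphisms isotopic to the identity. Let $L$ be any topological group. Then
\[
M\bigl(C_0(B,L)\rtimes\Gamma\bigr)=M(L\times\Gamma).
\]
A map $g\in C_0(B,L)$ acts by $m\mapsto g(\pi(m))m$, where $\pi:M(L\times\Gamma)\to B$ is the factor map.
\end{mainthm}

When the base is the circle the answer is explicit, and it can be iterated.

\begin{mainthm}\label{thm:C}
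For every topological group $L$,
\[
M\bigl(C_0(\T,L)\rtimes\Homeo_+(\T)\bigr)=\T\times M(L),
\]
with the action $(f,g)(t,z)=(f(t),g(t)z)$. In particular $M(\Delta_n)=\T^n$ for every $n$.
\end{mainthm}

The restriction to null-homotopic maps is necessary. For instance, the degree maps $C(\T,\T)\rtimes\Homeo_+(\T)$ onto $\Z$, so the universal minimal space of this group is not metrizable.

The last result concerns full homeomorphism groups.

\begin{mainthm}\label{thm:D}
\leavevmode
\begin{enumerate}
\item For $n\ge2$ the factor map $M(\Homeo(S^n))\to S^n$ has a continuous $SO(n+1)$-equivariant section.
\item The space $M(\Homeo(Q))$ is contractible. Thus its factor map onto $Q$ is a homotopy equivalence.
\end{enumerate}
\end{mainthm}

The section in (1) does not in general come from the group. For even $n$ the evaluation map $\Homeo(S^n)\to S^n$ has no section, since $S^n$ is not an H-space.

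\subsection{The method}

In \cite{GW03,GG} the combinatorial tool is the dual Ramsey theorem. Here it is replaced by a minimal idempotent ultrafilter on the semigroup of loops. The use of idempotents to prove approximate Ramsey theorems for a supremum metric goes back to Gowers \cite{G92}. The use of subsemigroups of a power which contain the diagonal goes back to Furstenberg and Katznelson \cite{FK89}. We combine these ideas with Mal'cev's observation \cite{M54} that a reflexive multiplicative relation on a group is transitive. As a result, arbitrarily many small deformations of a loop cost no more than one.

\section{Preliminaries}

\subsection{Uniform continuity}\label{sub:uniform}

We give a topological group $G$ its right uniformity, in which $g,h$ are $V$-close if $hg^{-1}\in V$. For a $G$-space $Y$ and $y\in Y$ the orbit map $g\mapsto gy$ is uniformly continuous. It therefore extends, with uniform continuity, to any uniform space containing $G$ as a dense subspace.

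The greatest ambit $S(G)$ is the compactification of $G$ to which all uniformly continuous maps into compact spaces extend. It is a $G$-space, and each of its minimal subspaces is isomorphic to $M(G)$ (see \cite{U00}).

\begin{thm}[Pestov \cite{P98}]\label{thm:Pestov}
The group $\Homeo_+[0,1]$ is extremely amenable.
\end{thm}

\subsection{Paths and loops}

A \textbf{path} in $L$ is a continuous map $\sigma:[0,r]\to L$, $r\ge0$. If $\tau$ begins where $\sigma$ ends, then $\sigma*\tau$ is their concatenation. Lengths are added, so this operation is associative. We write $\bar\sigma$ for the reversed path, and $c\sigma$ for the pointwise left translate of $\sigma$ by $c\in L$. A \textbf{reparametrization} of $\sigma$ is a path $\sigma\circ\phi$, where $\phi:[0,1]\to[0,r]$ is continuous, non-decreasing and onto.

Let $\Lambda$ be the semigroup of null-homotopic loops at $e$ under concatenation. For a symmetric neighbourhood $V$ of $e$, let $R_V$ be the set of pairs $(\lambda,\lambda')\in\Lambda\times\Lambda$ which have reparametrizations $\mu,\mu'$ with $\mu'(s)\in V\mu(s)$ for all $s$. Then $R_V$ is a symmetric subsemigroup of $\Lambda\times\Lambda$ containing the diagonal.

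\subsection{Ultrafilters}

We use the following standard facts \cite{HS}. For a discrete semigroup $S$, the space $\beta S$ of ultrafilters on $S$ is a semigroup. Its product is determined by
\[
\lim_{z\to pq}F(z)=\lim_{x\to p}\lim_{y\to q}F(xy)
\]
for maps $F$ from $S$ to a compact space. Homomorphisms $S\to S'$ extend to continuous homomorphisms $\beta S\to\beta S'$. There is an idempotent $p\in\beta S$ such that $p(\beta S)p$ is a group with identity $p$.

We regard $\Lambda$ as discrete. From now on we fix such an idempotent $p\in\beta\Lambda$ and write $K=p(\beta\Lambda)p$.

\section{Basic properties of ultrafilters on loops}

\subsection{Closeness}

\begin{defn}
For $q,q'\in\beta\Lambda$ write $q\approx_Vq'$ if $q$ and $q'$ are the two coordinate projections of some $u\in\beta R_V$.
\end{defn}

This relation is reflexive and symmetric. The two projections $\beta R_V\to\beta\Lambda$ are homomorphisms, so it is also multiplicative: $q\approx_Vq'$ and $r\approx_Vr'$ imply $qr\approx_Vq'r'$.

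\begin{lem}\label{lem:transitive}
The restriction of $\approx_V$ to $K$ is transitive.
\end{lem}

\begin{proof}
Let $a,b,c\in K$ with $a\approx_Vb$ and $b\approx_Vc$. Since $b^{-1}\approx_Vb^{-1}$, multiplicativity gives $a=ab^{-1}b\approx_Vbb^{-1}c=c$.
\end{proof}

\subsection{Expressions}\label{sub:expressions}

An \textbf{expression} is a formal concatenation of paths and of terms $cq$, where $c\in L$ and $q\in\beta\Lambda$. The term $cq$ is treated as a null-homotopic loop at $c$, and consecutive endpoints must match. We write $q$ for $eq$.

Let the ultrafilters occurring in an expression be $q_1,\dots,q_k$, listed from left to right with repetitions. Substituting loops $x_1,\dots,x_k\in\Lambda$ for them gives a path $E(x_1,\dots,x_k)$. A function $F$ from paths to a compact space is evaluated on the expression by the rule
\begin{equation}\label{eq:limit}
\lim_{x_1\to q_1}\cdots\lim_{x_k\to q_k}F(E(x_1,\dots,x_k)).
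\end{equation}
If $E$ takes its values in $\Lambda$, we may take for $F$ the inclusion $\Lambda\to\beta\Lambda$. The expression then defines an ultrafilter $r$. Whenever the translate $cE$ occurs as a consecutive part of a longer expression, it may be replaced by the single term $cr$ without changing \eqref{eq:limit}. This holds because every map from $\Lambda$ to a compact space extends continuously to $\beta\Lambda$. In particular $p*p$ and $p$ are interchangeable.

\subsection{Absorption}

\begin{lem}\label{lem:absorb}
Let $\sigma=\sigma_0*\dots*\sigma_k\in\Lambda$, $k\ge1$, and let $b_j$ be the initial point of $\sigma_j$. Let $r\in\beta\Lambda$ be defined by the expression
\[
\sigma_0*b_1p*\sigma_1*\dots*b_kp*\sigma_k .
\]
Then $prp\approx_Vp$ for every symmetric neighbourhood $V$ of $e$.
\end{lem}

\begin{proof}
Choose a homotopy $\sigma^s$, $0\le s\le1$, through loops at $e$ with the same domain as $\sigma$, such that $\sigma^0$ is constant and $\sigma^1=\sigma$. Cut $\sigma^s$ at the same parameter values as $\sigma$, obtaining paths $\sigma_j^s$ with initial points $b_j^s$. Put
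\[
E^s(x_1,\dots,x_k)=\sigma_0^s*b_1^sx_1*\sigma_1^s*\dots*b_k^sx_k*\sigma_k^s\in\Lambda,
\]
and let $r^s\in\beta\Lambda$ be its iterated limit as $x_1,\dots,x_k\to p$.

By uniform continuity of the homotopy there are $0=s_0<\dots<s_l=1$ with $\sigma^{s_{i+1}}(t)\in V\sigma^{s_i}(t)$ for all $i<l$ and all $t$. In particular $b_j^{s_{i+1}}\in Vb_j^{s_i}$. Hence $(E^{s_i}(x),E^{s_{i+1}}(x))\in R_V$ for \emph{every} $x\in\Lambda^k$. Taking the iterated limit of these pairs in $\beta R_V$, we get $r^{s_i}\approx_Vr^{s_{i+1}}$.

The loop $E^0(x)$ is $x_1*\dots*x_k$ with constant pieces inserted. So in the same way $r^0\approx_Vp^k=p$. Multiplying on both sides by $p$ gives a chain
\[
p\approx_Vpr^{s_0}p\approx_V\dots\approx_Vpr^{s_l}p=prp
\]
in $K$, and Lemma \ref{lem:transitive} applies.
\end{proof}

\section{The fixed point theorem}

\subsection{Overview}

In this section we prove Theorem \ref{thm:A}. Let $Y$ be an $H(L)$-space. By Theorem \ref{thm:Pestov} there is a point $y_0\in Y$ fixed by $\Homeo_+[0,1]$.

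An element $(f,g)\in H(L)$ can be viewed as the path $s\mapsto(f(s),g(s))$ in $[0,1]\times L$. We call the first coordinate \textbf{time}. We will apply to $y_0$ a path which stops at many times, and at each stop runs through a loop chosen according to $p$. The resulting point is almost fixed by $\Omega(L)$.

\subsection{Staircases}

Let $\widehat H$ be the set of pairs $(f,g)$ where $f:[0,1]\to[0,1]$ is continuous, non-decreasing and onto, and $g\in\Omega(L)$. Call $(f,g)$ and $(f',g')$ \textbf{$(\delta,V)$-close} if
\[
|f'(s)-f(s)|\le\delta\quad\text{and}\quad g'(s)\in Vg(s)\qquad\text{for all }s.
\]
This defines a uniformity on $\widehat H$ in which $H(L)$ is dense. On $H(L)$ it is the right uniformity, because
\[
(f',g')(f,g)^{-1}=\bigl(f'\circ f^{-1},(g'g^{-1})\circ f^{-1}\bigr).
\]
So the orbit map of $y_0$ extends to a uniformly continuous map $\Phi:\widehat H\to Y$. Formula \eqref{eq:product} defines an action of $H(L)$ on $\widehat H$, and
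\begin{equation}\label{eq:Phi}
\Phi(hw)=h\Phi(w),\qquad\Phi(w\circ\phi)=\Phi(w)
\end{equation}
for $h\in H(L)$, $w\in\widehat H$ and every reparametrization $w\circ\phi$. Indeed, these identities hold when $w\in H(L)$ and $\phi$ is a homeomorphism, and they follow in general by continuity. By the second identity we may apply $\Phi$ to paths defined on any interval.

\begin{defn}
Let $m\ge1$ and $t_i=i/m$. Let $\sigma_0,\dots,\sigma_m$ be paths in $L$ with $\sigma_0*\dots*\sigma_m\in\Lambda$. Their \textbf{staircase} is the path in $[0,1]\times L$ which runs through $\sigma_i$ at time $t_i$, and passes from time $t_i$ to time $t_{i+1}$ with constant $L$-coordinate. Its image under $\Phi$ is denoted
\[
[\,\sigma_0\mid\sigma_1\mid\dots\mid\sigma_m\,]\in Y.
\]
We allow the $\sigma_i$ to be expressions. The bracket is then the iterated limit \eqref{eq:limit}, taken over all its ultrafilters from left to right.
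\end{defn}

Let $d$ be a continuous pseudometric on $Y$ and let $\varepsilon>0$. Choose $\delta>0$ and a neighbourhood $V$ of $e$ such that $d(\Phi(w),\Phi(w'))\le\varepsilon$ whenever $w,w'$ are $(\delta,V)$-close.

\begin{lem}\label{lem:moves}
Let $m\ge1/\delta$. Each of the following operations changes a bracket by at most $\varepsilon$ in the pseudometric $d$.
\begin{enumerate}
\item Simultaneously replacing any number of terms $c_jq_j$ by terms $c_jq_j'$, where $q_j\approx_Wq_j'$ for every symmetric neighbourhood $W$ of $e$.
\item Simultaneously moving, for every $i<m$, a final part of $\sigma_i$ to the beginning of $\sigma_{i+1}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By reflexivity we may assume that the terms $c_1q_1,\dots,c_kq_k$ being replaced are all the ultrafilter terms of the bracket. Choose $W$ with $c_jWc_j^{-1}\subset V$ for all $j$, and choose $u_j\in\beta R_W$ with projections $q_j,q_j'$. For any pairs $(x_j,x_j')\in R_W$, the two staircases obtained by substituting the $x_j$ and the $x_j'$ have $(0,V)$-close reparametrizations. Their images are thus within $\varepsilon$. Now take the iterated limit along $u_1,\dots,u_k$.

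(2) The order of the ultrafilters does not change, so it is enough to treat paths. Let $\tau$ be the part of $\sigma_i$ which is moved. One staircase runs through $\tau$ and then advances from $t_i$ to $t_{i+1}$. The other advances first and then runs through $\tau$. Insert a pause before this stretch in the first staircase, and after it in the second. When this is done for every $i$, the two paths have the same $L$-coordinate, and their time coordinates differ by at most $1/m$.
\end{proof}

\subsection{Almost fixed points}

Put $y_m=[\,p\mid p\mid\dots\mid p\,]$, with $m+1$ entries.

\begin{prop}\label{prop:almost}
If $m\ge1/\delta$, then $d(\gamma y_m,y_m)\le4\varepsilon$ for every $\gamma\in\Omega(L)$.
\end{prop}

\begin{proof}
Let $c_i=\gamma(t_i)$, so that $c_0=c_m=e$. For $i<m$ let $\gamma_i=\gamma|_{[t_i,t_{i+1}]}$ and $\alpha_i=\gamma|_{[0,t_i]}$. Let $\gamma_m$ and $\alpha_m$ be the path of length zero at $e$. Each $\alpha_i$ joins $e$ to $c_i$. We pass from $\gamma y_m$ to $y_m$ in four steps, each of size at most $\varepsilon$.

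\emph{Step 1.} Apply $\gamma$ to the staircase of loops $x_0,\dots,x_m\in\Lambda$. The resulting path runs through $c_ix_i$ at time $t_i$, and follows $(t,\gamma(t))$ in between. Up to reparametrization it has the same $L$-coordinate as the staircase of the paths $c_ix_i*\gamma_i$, and the time coordinates differ by at most $1/m$. By \eqref{eq:Phi}, $\gamma y_m$ is within $\varepsilon$ of
\[
[\,c_0p*\gamma_0\mid c_1p*\gamma_1\mid\dots\mid c_mp*\gamma_m\,].
\]

\emph{Step 2.} Let $q_i\in\beta\Lambda$ be defined by the expression
\[
c_i^{-1}\bar\alpha_i*c_i^{-1}p*c_i^{-1}\alpha_i .
\]
By Lemma \ref{lem:absorb}, $pq_ip\approx_Wp$ for every $W$. By Lemma \ref{lem:moves}(1) we may replace every term $c_ip$ by $c_i(pq_ip)$. By Subsection \ref{sub:expressions} the latter is interchangeable with
\[
c_ip*\bar\alpha_i*p*p*\alpha_i*c_ip .
\]
Writing
\[
A_i=c_ip*\bar\alpha_i*p,\qquad D_i=p*\alpha_i*c_ip*\gamma_i,
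\]
we arrive at $[\,A_0*D_0\mid\dots\mid A_m*D_m\,]$.

\emph{Step 3.} By Lemma \ref{lem:moves}(2) we may move $D_i$ across the next bar for every $i<m$. This gives
\[
[\,A_0\mid D_0*A_1\mid\dots\mid D_{m-1}*A_m*D_m\,].
\]

\emph{Step 4.} The expression $D_i*A_{i+1}$ defines the ultrafilter $pr_ip$, where $r_i$ is defined by
\[
\alpha_i*c_ip*\gamma_i*c_{i+1}p*\bar\alpha_{i+1}.
\]
The loop $\alpha_i*\gamma_i*\bar\alpha_{i+1}$ is null-homotopic: it equals $\alpha_{i+1}*\bar\alpha_{i+1}$ if $i<m-1$, and $\gamma$ if $i=m-1$. By Lemmas \ref{lem:absorb} and \ref{lem:moves}(1) we may replace every $D_i*A_{i+1}$ by $p$. Both $A_0$ and $D_m$ are $p*p$, and $p$ is idempotent. So the bracket has become $y_m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The points $y_m$ do not depend on $d$ or $\varepsilon$. By Proposition \ref{prop:almost}, $d(\gamma y_m,y_m)\to0$ for every continuous pseudometric $d$ and every $\gamma\in\Omega(L)$. Any cluster point of $(y_m)$ is therefore fixed by $\Omega(L)$. Since $\Omega(L)$ is normal, its fixed points form a $\Homeo_+[0,1]$-space. Theorem \ref{thm:Pestov} gives a point of this space fixed by $H(L)$.

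Now let $L$ be path-connected and identify $\R$ with $(0,1)$. Restriction is a continuous homomorphism $H(L)\to C(\R,L)\rtimes\Homeo_+(\R)$. A map $g:[a,b]\to L$, with $0<a<b<1$, extends to an element of $\Omega(L)$: join $e$ to $g(a)$, follow $g$, and retrace the whole path. So the homomorphism has dense image, and its target is extremely amenable.
\end{proof}

\section{Calculation of the universal minimal space}

\subsection{Overview}

Let $B,\Gamma,L$ be as in Theorem \ref{thm:B}. Write $N=C_0(B,L)$ and $G=N\rtimes\Gamma$. Our aim is to find in every $G$-space a point on which $N$ acts through evaluation at a single point of $B$. We do this by applying Theorem \ref{thm:A} once for each simplex of a triangulation. The freedom to use an arbitrary group in that theorem is essential here.

Isotopies can move any finite subset of $B$ into any prescribed non-empty open set. In particular $B$ is a minimal $\Gamma$-space, and the diagonal is the only minimal subspace of $B\times B$. Letting $L$ act trivially on $B$, we see that there is exactly one continuous equivariant map $\pi:M(L\times\Gamma)\to B$.

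\subsection{Local subgroups}

For an open set $U\subset B$, let $N_U$ consist of the maps $g\in N$ which admit a homotopy $g^s$, with $g^0=e$ and $g^1=g$, equal to $e$ outside a fixed compact subset of $U$. This is a normal subgroup of $N$, and $fN_Uf^{-1}=N_{f(U)}$ for $f\in\Gamma$.

\begin{lem}\label{lem:local}
\leavevmode
\begin{enumerate}
\item $N_{U\cup U'}=N_UN_{U'}$ for all open sets $U,U'$.
\item If $g\in N$ and $g(b)=e$, then $g$ lies in the closure of $N_{B\setminus\{b\}}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $g^s$ be a homotopy from $e$ to $g$ supported in a compact set $C\subset U\cup U'$. Choose a continuous function $\chi:B\to[0,1]$ with compact support in $U$, equal to $1$ on an open neighbourhood $O$ of $C\setminus U'$. Put $a^s(x)=g^{s\chi(x)}(x)$. Then $a^1\in N_U$. The homotopy $(a^s)^{-1}g^s$ is supported in the compact set $C\setminus O\subset U'$, so $(a^1)^{-1}g\in N_{U'}$. The reverse inclusion is clear.

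(2) Let $g^s$ be a homotopy from a constant map to $g$. Replacing $g^s(x)$ by $g^s(x)g^s(b)^{-1}$, we may assume that $g^0=e$ and $g^s(b)=e$. Choose continuous maps $\kappa_n:B\to B$ which tend uniformly to the identity, each collapsing a neighbourhood of $b$ to $b$. Then $g\circ\kappa_n\in N_{B\setminus\{b\}}$ and $g\circ\kappa_n\to g$.
\end{proof}

\subsection{Removing simplices}

\begin{prop}\label{prop:point}
For every $G$-space $Y$ and every $b\in B$ there is a point of $Y$ fixed by $N_{B\setminus\{b\}}$.
\end{prop}

\begin{proof}
For a closed set $\Sigma\subset B$, let $Y_\Sigma$ be the set of points fixed by $N_{B\setminus\Sigma}$. It is closed, and it is invariant under $N$ and under every element of $\Gamma$ preserving $\Sigma$.

Triangulate $B$, and list the simplices of positive dimension as $\sigma_1,\dots,\sigma_k$ in order of non-increasing dimension. Let $\Sigma_0=B$. Obtain $\Sigma_j$ from $\Sigma_{j-1}$ by removing all interior points of $\sigma_j$ except its barycentre. Each $\Sigma_j$ is the union of a subcomplex and a finite set, and $\Sigma_k$ is finite. We show by induction that $Y_{\Sigma_j}\ne\emptyset$. For $j=0$ this set is $Y$.

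Put $\Sigma=\Sigma_{j-1}$ and $\sigma=\sigma_j$, and let $z$ be the barycentre of $\sigma$. The points of the closed star of $\sigma$ have the form
\[
(1-u)\bigl(z+s(\omega-z)\bigr)+uv,
\]
where $s,u\in[0,1]$, $\omega\in\partial\sigma$, and $v$ lies in the link of $\sigma$. If the link is empty we take $u=0$. Let $W$ be the product of $\partial\sigma$ with the cone over the link, the apex being $u=0$. Let $W_1\subset W$ be the set where $u=1$.

The formula defines a quotient map $q$ from $[0,1]\times W$ onto the closed star. It maps $(0,1)\times(W\setminus W_1)$ homeomorphically onto an open set $U\subset B$, and maps the remaining points outside $U$. The simplices properly containing $\sigma$ have already been treated, and their barycentres have $s=0$. Hence
\begin{equation}\label{eq:U}
U\cap\Sigma=\operatorname{int}\sigma\setminus\{z\}.
\end{equation}

Let $L'$ be the group of continuous maps $W\to L$ equal to $e$ on $W_1$. An element of $\Omega(L')$ is a map $[0,1]\times W\to L$ equal to $e$ outside $q^{-1}(U)$. It descends to a continuous map $B\to L$ equal to $e$ outside $U$. Its null-homotopy descends as well, so this map belongs to $N$. Every element of $N_U$ arises in this way, as one sees by composing its homotopy with $q$.

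Similarly, an element of $\Homeo_+[0,1]$ acting on the coordinate $s$ descends to a homeomorphism of $B$ which is the identity outside $U$. This homeomorphism is isotopic to the identity, and by \eqref{eq:U} it preserves $\Sigma$.

We have obtained a continuous homomorphism $H(L')\to G$ whose image contains $N_U$ and preserves $Y_\Sigma$. By Theorem \ref{thm:A} some point of $Y_\Sigma$ is fixed by $N_U$. Since $(B\setminus\Sigma)\cup U=B\setminus\Sigma_j$, Lemma \ref{lem:local}(1) shows that this point lies in $Y_{\Sigma_j}$. The induction is complete.

Take $y\in Y_{\Sigma_k}$, and choose $f_n\in\Gamma$ such that the finite sets $f_n(\Sigma_k)$ converge to $\{b\}$. Each element of $N_{B\setminus\{b\}}$ fixes $f_ny$ for all large $n$. Any cluster point of $(f_ny)$ is therefore as required.
\end{proof}

\subsection{The calculation}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $M=M(L\times\Gamma)$. Since $\pi$ is $\Gamma$-equivariant and $L$-invariant, \eqref{eq:product} shows that
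\[
(f,g)m=f\,g(\pi(m))\,m
\]
defines a continuous action of $G$ on $M$. It extends the action of $L\times\Gamma$, so it is minimal.

Let $Y$ be any $G$-space and put
\[
Z=\{(b,y)\in B\times Y:\ y\text{ is fixed by }N_{B\setminus\{b\}}\}.
\]
This set is non-empty by Proposition \ref{prop:point}, and it is invariant under $L\times\Gamma$. It is closed, because an element of $N_{B\setminus\{b\}}$ belongs to $N_{B\setminus\{b'\}}$ for all $b'$ near $b$. If $(b,y)\in Z$ and $g\in N$, then $g(b)^{-1}g$ fixes $y$ by Lemma \ref{lem:local}(2). Thus $gy=g(b)y$.

There is a continuous $(L\times\Gamma)$-equivariant map $M\to Z$. By the uniqueness of $\pi$ it has the form $m\mapsto(\pi(m),\psi(m))$. For $g\in N$ we get
\[
g\psi(m)=g(\pi(m))\psi(m)=\psi\bigl(g(\pi(m))m\bigr)=\psi(gm).
\]
So $\psi:M\to Y$ is $G$-equivariant, and $M=M(G)$.
\end{proof}

\subsection{The circle and the tori}

\begin{proof}[Proof of Theorem \ref{thm:C}]
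Let $\Gamma=\Homeo_+(\T)$. By Theorem \ref{thm:B}, the first assertion follows once we know that the minimal $(L\times\Gamma)$-space $\T\times M(L)$ is universal.

Let $Y$ be an $(L\times\Gamma)$-space. The stabilizer $\Gamma_0$ of $0\in\T$ is isomorphic to $\Homeo_+[0,1]$. Its set of fixed points $Y_0$ is thus non-empty, and it is $L$-invariant. Choose a continuous $L$-equivariant map $\psi:M(L)\to Y_0$, and let $\rho_t$ be the rotation by $t$. For $f\in\Gamma$ we have $\rho_{f(t)}^{-1}f\rho_t\in\Gamma_0$. Hence $(t,z)\mapsto\rho_t\psi(z)$ is a continuous equivariant map $\T\times M(L)\to Y$.

For the second assertion we check that
\[
\Delta_n=C_0(\T,\Delta_{n-1})\rtimes\Homeo_+(\T),
\]
where $\Delta_0$ is trivial. An element of $\Delta_n$ gives a loop in $\Delta_{n-1}$, parametrized by $x_1$. Scaling $\varphi_2,\dots,\varphi_n$ to zero contracts this loop. Conversely, the lifts to $\R^{n-1}$ of the elements of $\Delta_{n-1}$ form a covering group of $\Delta_{n-1}$. A null-homotopic loop lifts to a closed loop in it, and so gives functions $\varphi_2,\dots,\varphi_n$ which are periodic in $x_1$. Both groups carry the topology of uniform convergence on $\T^n$. By induction $M(\Delta_n)=\T\times\T^{n-1}$, with the natural action.
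\end{proof}

\section{Spheres and the Hilbert cube}

\subsection{Spheres}

\begin{proof}[Proof of Theorem \ref{thm:D}(1)]
Let $\pi:M(\Homeo(S^n))\to S^n$ be the factor map. Identify the complement of the two poles with $\R\times S^{n-1}$. The formula $(t,x)\mapsto(f(t),g(t)x)$ defines a continuous homomorphism
\[
C(\R,SO(n))\rtimes\Homeo_+(\R)\to\Homeo(S^n).
\]
By Theorem \ref{thm:A} its image fixes a point $m\in M(\Homeo(S^n))$. In particular $m$ is fixed by the group $SO(n)$ of rotations about the polar axis. As $n\ge2$, the point $\pi(m)$ is a pole, and its stabilizer in $SO(n+1)$ is exactly $SO(n)$. Therefore $k\pi(m)\mapsto km$, $k\in SO(n+1)$, is a well defined continuous equivariant section of $\pi$.
\end{proof}

\subsection{The Hilbert cube}

This last argument does not use Theorem \ref{thm:A}. Let $Q=[0,1]^{\mathbb N}$ with the metric $\sum_{i\ge1}2^{-i}|x_i-x_i'|$, and let $d$ be the associated supremum metric on $C(Q,Q)$. We use Chapman's theorem \cite{C76} that a cell-like map between compact $Q$-manifolds is a uniform limit of homeomorphisms. It applies in particular to continuous surjections with contractible fibres.

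\begin{proof}[Proof of Theorem \ref{thm:D}(2)]
Let $G=\Homeo(Q)$ and $M=M(G)$, and let $\overline G$ be the closure of $G$ in $C(Q,Q)$. The metric $d$ induces the right uniformity of $G$. So an orbit map $G\to M$ extends to a uniformly continuous map $\Phi:\overline G\to M$ with $\Phi(g\circ f)=g\Phi(f)$ for $g\in G$.

Fix a homeomorphism $(\theta_1,\theta_2):Q\to Q\times Q$. For $g\in G$ and $t\in[0,1]$ put
\[
F(g,t)=(1-t)\,g\circ\theta_1+t\,\theta_2 .
\]
This is a homeomorphism $Q\to Q\times Q$ followed by the surjection $(x,x')\mapsto(1-t)x+tx'$, whose fibres are convex. Hence $F(g,t)\in\overline G$. Moreover
\[
d(F(g,t),F(g',t'))\le d(g,g')+|t-t'|.
\]
The paths $t\mapsto\Phi(F(g,t))$ thus form an equicontinuous, hence relatively compact, subset of $C([0,1],M)$. They also depend uniformly continuously on $g$. By Subsection \ref{sub:uniform}, $\Phi\circ F$ extends to a continuous map
\[
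h:S(G)\times[0,1]\to M .
\]
For $g\in G$ we have $h(g,0)=g\Phi(\theta_1)$ and $h(g,1)=\Phi(\theta_2)$. So $h(\cdot,0)$ is equivariant and $h(\cdot,1)$ is constant.

Restrict $h$ to a minimal subspace $M'\subset S(G)$. Since $M'\cong M$ and every endomorphism of $M$ is an automorphism, $h(\cdot,0):M'\to M$ is a homeomorphism. It is homotopic to a constant map, so $M$ is contractible.
\end{proof}

\end{document}
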